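\documentclass[12pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dist}{dist}

\title{On the breathers of the longitudinal wave equation in a
magneto-electro-elastic circular rod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact breathers, that is, localized time-periodic solutions, of the
longitudinal wave equation in a magneto-electro-elastic circular rod. After
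scaling, this is the quadratic improved Boussinesq equation. We prove that a
breather with least period $T$ and energy $E$ exists if and only if
$T>2\pi\sqrt M/v_0$ and $E>0$, where $v_0$ is the linear wave velocity and $M$ is
the dispersion parameter. The new waves are not travelling waves. They decay
exponentially, although their frequency lies inside the linear spectrum. They
consist of thin oscillating layers whose radiation cancels exactly, and their
strain has finitely many stationary jumps. When the period is not a multiple of
the threshold, we give the leading profile explicitly and show that jumps are
unavoidable at small energy.
\end{abstract}

{\bf Keywords:} Thin layer method; longitudinal wave equation in a MEE circular
rod; improved Boussinesq equation; breathers; embedded frequencies

\section{Introduction}
Exact solutions are among the few sources of firm information on nonlinear
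evolution equations that are not integrable. Most of the known ones are
travelling waves. Breathers are much rarer, because some harmonic of a localized
oscillation usually excites a linear wave that carries the energy away
\cite{SK,SW}. The main techniques for constructing them rely on a discrete or
inhomogeneous medium. Examples are continuation from the anti-continuum limit
\cite{MA}, spatial dynamics in periodic media \cite{BCLS}, variational methods
\cite{KR} and reduction to a family of ordinary differential equations \cite{PR}.

In this work, we develop a thin layer method (TLM) and use it to determine all
periods and energies of breathers in a homogeneous magneto-electro-elastic (MEE)
circular rod. The longitudinal wave equation for such a rod goes back to Xue, Pan
and Zhang \cite{XPZ}. In the form studied in \cite{IBSB}, it reads
\begin{equation}\label{mee}
u_{tt}-v_0^2u_{xx}-\Big(\frac{v_0}{2}u^2+Mu_{tt}\Big)_{xx}=0 .
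\end{equation}
Here $u$ is the strain, $v_0>0$ is the linear wave velocity, and $M>0$ measures
the dispersion due to the transverse Poisson effect.

Ilhan, Bulut, Sulaiman and Baskonus \cite{IBSB} found six families of travelling
waves of Eq.~\eqref{mee} by the sine-Gordon expansion method. Other travelling
waves have been obtained by the $(G'/G)$-expansion method \cite{MPC,AT}, the
modified $\exp(-\Omega)$-expansion method \cite{BBA} and the modified Kudryashov
method \cite{HMYZ}. Symmetry reductions are studied in \cite{ARA}. The Cauchy
problem is locally well posed for data in $L^2\cap L^\infty$ \cite{CM,GL}, and we
work in this class. For the related nonlinearity $|u|^{p-1}u$, Maul\'en and
Mu\~noz \cite{MM} proved a local decay theorem that excludes regular breathers.
To our knowledge, breathers of Eq.~\eqref{mee} itself have been neither
constructed nor excluded before.

\section{The TLM}
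This section collects the ingredients of the method. They are an equation for the
stress, a forced oscillator, and a rule for placing the layers.

Replacing $(x,t,u)$ by $(\sqrt M\,x,\ \sqrt M\,t/v_0,\ 2v_0u)$ turns
Eq.~\eqref{mee} into
\begin{equation}\label{ib}
u_{tt}-u_{xxtt}=(u+u^2)_{xx}.
\end{equation}
Any other nonzero coefficient of $u^2$ in Eq.~\eqref{mee} changes only the scale
of $u$. The linear waves of Eq.~\eqref{ib} have frequencies $|k|/\sqrt{1+k^2}$,
which fill the band $[0,1)$. In terms of the stress $\sigma$, Eq.~\eqref{ib} is
the system
\begin{equation}\label{sys}
u_{tt}+u+u^2=\sigma,\qquad \sigma_{xx}=u_{tt}.
\end{equation}

\begin{Definition}
A \emph{breather} of period $T$ is a real function
$u\in C^2(\R_t;L^2(\R)\cap L^\infty(\R))$ that solves Eq.~\eqref{ib} in the sense
of distributions, is $T$-periodic in $t$, and has $u_t\not\equiv0$.
\end{Definition}

We write $\omega=2\pi/T$ and $G(x)=\frac12e^{-|x|}$. The mean of $f$ over a period
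is $\av f$, and $\|f\|^2=\int\av{f^2}\,dx$.

\begin{Lemma}\label{L:id}
For a breather, $\sigma=G*(u+u^2)$ and $\av\sigma=\av{u+u^2}=0$. There is a
$T$-periodic velocity $v\in C^1(\R_t;H^1)$ with $v_t=\sigma_x$, $v_x=u_t$ and
$\av v=0$. The energy
\[
E=\int\big(\tfrac12v^2+\tfrac12u_t^2+\tfrac12u^2+\tfrac13u^3\big)\,dx
\]
does not depend on $t$, and
\begin{equation}\label{neh}
\|v\|^2=\int\av{\sigma u}\,dx=-\|u_t\|^2+\|u\|^2+\int\av{u^3}\,dx .
\end{equation}
Consequently, with $\mathcal E=\frac12\av{\sigma u+u_t^2+u^2}+\frac13\av{u^3}$,
\begin{equation}\label{en}
E=\int\mathcal E\,dx=\tfrac56\big(\|v\|^2+\|u_t\|^2\big)+\tfrac16\|u\|^2>0 .
\end{equation}
\end{Lemma}

\begin{proof}
By Eq.~\eqref{sys}, $\sigma\in C(\R_t;H^2)$ and $\sigma-\sigma_{xx}=u+u^2$. Also
$\av\sigma_{xx}=0$, so $\av\sigma=0$. Let $v$ be the time primitive of $\sigma_x$
with mean zero, and let $w$ be that of $v$. Then $v_x=u_t$ and $w_x=u-\av u$. The
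time derivative of the energy density is $(\sigma v)_x$, so $E$ is constant.
Finally,
\[
\int\av{\sigma u}\,dx=\int\av{\sigma w_x}\,dx=-\int\av{v_tw}\,dx=\|v\|^2 .
\]
The other equality in \eqref{neh} follows from the definition of $\sigma$, and
\eqref{en} follows by substitution.
\end{proof}

For the rest of this section let $T>2\pi$. For an even $T$-periodic function
$f=\sum_{n\ge0}f_n\cos n\omega t$, put
\[
|f|_0=\sum|f_n|,\qquad |f|_2=\sum(1+n)^2|f_n| .
\]
These norms define Banach algebras $X_0$ and $X_2$, and $X_2$ is compactly embedded
in $X_0$. Put $\mathcal Lf=f''+f$ and $\mathcal N(f)=\mathcal Lf+f^2$. At each
point $x$, the first equation in \eqref{sys} is the forced oscillator
$\mathcal N(u)=\sigma$. We begin with its free oscillations.

\begin{Lemma}\label{L:p}
The equation $\mathcal N(p)=0$ has a solution $p\in X_2$ such that $p_n>0$ for all
$n\ge1$ and $\mathcal L+2p:X_2\to X_0$ is invertible. The constant
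$e_*=\frac12p'^2+\frac12p^2+\frac13p^3$ is positive, and $|p|_2\to0$ as
$T\downarrow2\pi$.
\end{Lemma}

\begin{proof}
For $0<m<1$ set
\begin{equation}\label{p}
p(t)=-\tfrac12+2\nu^2\big(3\dn^2(\nu t\,|\,m)-2+m\big),\qquad
\nu=\tfrac12(1-m+m^2)^{-1/4}.
\end{equation}
The identity $(\dn^2)''=2(m-1)+4(2-m)\dn^2-6\dn^4$ gives $p''+p+p^2=0$. The period
is $T(m)=4K(m)(1-m+m^2)^{1/4}$, where
$K(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}d\theta$. As an integral of log-convex
functions, $K$ is log-convex. Thus $K'/K\ge K'(0)/K(0)=\frac14$, and
\[
\frac{T'(m)}{T(m)}\ge\frac14+\frac{2m-1}{4(1-m+m^2)}
=\frac{m+m^2}{4(1-m+m^2)}>0 .
\]
Hence $T(m)$ maps $(0,1)$ increasingly onto $(2\pi,\infty)$, and we fix $m$ by
$T(m)=T$. The Fourier series of $\operatorname{sn}^2$ \cite[Eq.~22.11.13]{DLMF}
gives
\begin{equation}\label{pn}
p_n=\frac{12\,\omega^2\,n\,q^n}{1-q^{2n}}>0\quad(n\ge1),\qquad
q=e^{-\pi K(1-m)/K(m)} .
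\end{equation}
By \eqref{p} and \eqref{pn}, $|p|_2\to0$ as $m\to0$. Since $p'(0)=0$ and $p(0)>0$,
we have $e_*>0$.

The operator $\mathcal L+2p$ is a compact perturbation of the isomorphism
$\partial_t^2-1$, so it suffices to prove that it is injective. The function
$\phi=\partial_mp$ is an even solution of $\phi''+(1+2p)\phi=0$. Differentiating
$p'(T(m))=0$ in $m$ gives
\[
\phi'(T)=-p''(0)\,T'(m)=12\nu^4m\,T'(m)\ne0 .
\]
So $\phi$ spans the even solutions and is not $T$-periodic.
\end{proof}

Write $P_n=(p^2)_n$. The equation for $p$ gives
\begin{equation}\label{P}
P_n=(n^2\omega^2-1)\,p_n .
\end{equation}
Next we solve the forced equation near $p$ and near $0$. We use the analytic
implicit function theorem, and later Schauder's fixed point theorem, in their
standard forms \cite{De}.

\begin{Lemma}\label{L:S}
There are constants $r_0,C,A_0>0$, depending on $T$, such that for
$|\sigma|_0\le r_0$ the equation $\mathcal N(u)=\sigma$ has the following solutions
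in $X_2$.

\emph{(a)} A solution $S_1(\sigma)$, analytic in $\sigma$, with
$|S_1(\sigma)-p|_2\le C|\sigma|_0$.

\emph{(b)} If $T\notin2\pi\Z$, a solution $S_0(\sigma)$, analytic in $\sigma$, with
$|S_0(\sigma)-\mathcal L^{-1}\sigma|_2\le C|\sigma|_0^2$.

\emph{(c)} If $T=2\pi N$, write $\sigma=s+\sigma_N\cos t$ with $s_N=0$, and assume
that $s_0=0$ and $s_{2N}\ge A_0|s|_0^2$. On this set there is a solution
$S_0(\sigma)=a\cos t+h$, continuous in $\sigma$, with $h_N=0$ and
$|h|_2\le C(|s|_0+a^2)$. Moreover, there is a function $B_0(s)$ with
$|B_0(s)|\le C|s|_0^2$ such that $z=\sigma_N-B_0(s)$ satisfies
\begin{equation}\label{az}
az\le0,\qquad \tfrac13|a|^3\le|z|\le C|a|\,(|s|_0+a^2).
\end{equation}
The map $S_0$ extends analytically near each point of the set where $s_{2N}>0$.
\end{Lemma}

\begin{proof}
Parts (a) and (b) follow from the implicit function theorem. In (c), $\mathcal L$
is invertible on functions with no $N$-th harmonic. All harmonics of the equation
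except the $N$-th can therefore be solved for an analytic function $h(a,s)$, and
\[
h=\mathcal L^{-1}s+a^2\big(-\tfrac12+\tfrac16\cos2t\big)
+O\big((|a|+|s|_0)(a^2+|s|_0)\big).
\]
The $N$-th harmonic reads $\sigma_N=B(a,s)$, where
\[
B(a,s)=a(2h_0+h_{2N})+(h^2)_N
=-\tfrac13a\,s_{2N}-\tfrac56a^3+O\big((a^2+|s|_0)^2\big).
\]
The remainder is analytic. Its Taylor terms of degree $i$ in $a$ and degree $j$ in
$s$ vanish unless $i+2j\ge4$. Hence
\[
-\partial_aB=\tfrac13s_{2N}+\tfrac52a^2+O\big(|a|^3+|a||s|_0+|s|_0^2\big).
\]
By Young's inequality, for $A_0$ large and $|a|\le a_0$ with $a_0$ small,
\[
a^2+\tfrac16s_{2N}\le-\partial_aB\le C(|s|_0+a^2).
\]
Put $B_0(s)=B(0,s)$. Integration in $a$ shows that, for $r_0$ small, the equation
$B(a,s)=\sigma_N$ has a unique root in $[-a_0,a_0]$, and that this root satisfies
\eqref{az}. Uniqueness gives continuity. If $s_{2N}>0$, then $\partial_aB\ne0$,
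which gives analyticity.
\end{proof}

Suppose that $\mathcal N(u)=\sigma$ at each $x$, and put $g=u^2$. The $n$-th
harmonic of $\sigma_{xx}=u_{tt}$ is $\sigma_n''=-n^2\omega^2u_n$, where primes now
denote derivatives in $x$. For $n=0$ it holds if $\sigma_0=0$. Since
$(1-n^2\omega^2)u_n=\sigma_n-g_n$, the other harmonics are equivalent to
\begin{align}
\sigma_n''+k_n^2\sigma_n&=k_n^2g_n,&
k_n&=\frac{n\omega}{\sqrt{1-n^2\omega^2}},&&0<n\omega<1,\label{osc}\\
-\sigma_n''+\kappa_n^2\sigma_n&=\kappa_n^2g_n,&
\kappa_n&=\frac{n\omega}{\sqrt{n^2\omega^2-1}},&&n\omega>1,\label{hyp}\\
-\sigma_n''&=u_n,&&&&n\omega=1.\label{res}
\end{align}
The numbers $\kappa_n$ are bounded and exceed $1$. Only the finitely many
harmonics $n=1,\dots,R$ with $n\omega<1$ can radiate. Put
\[
\Gamma(x)=(1,\cos k_1x,\sin k_1x,\dots,\cos k_Rx,\sin k_Rx),\qquad
\mathbf e=(1,0,\dots,0)\in\R^{2R+1}.
\]

\begin{Lemma}\label{L:xi}
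There are distinct points $\xi_1,\dots,\xi_J$ and weights $\rho_j>0$ such that the
vectors $\Gamma(\xi_j)$ span $\R^{2R+1}$ and $\sum_j\rho_j\Gamma(\xi_j)=\mathbf e$.
\end{Lemma}

\begin{proof}
The $k_n$ are distinct and positive, so the components of $\Gamma$ are linearly
independent. Choose $x_1,\dots,x_{2R+1}$ such that the $\Gamma(x_i)$ form a basis.
Give equal weights, of total $1$, to the points $x_i+\sum_n\theta_n\pi/k_n$ with
$\theta\in\{0,1\}^R$, and merge the points that coincide. Changing $\theta_n$
reverses the signs of $\cos k_nx$ and $\sin k_nx$, so these components sum to zero.
\end{proof}

Fix $L\ge2$ with $|\xi_j|\le L-1$ for all $j$. Let $\Lambda\subset\R$ be a finite
nonempty set whose points are at least $2L$ apart. Put $d(x)=\dist(x,\Lambda)$, and
let $I_\lambda$ be the interval on which $d(x)=|x-\lambda|$. For small $\eps>0$ the
\emph{layers} form the set
\begin{equation}\label{Om}
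\Omega=\bigcup_{\lambda\in\Lambda}\bigcup_{j=1}^J
[\lambda+\xi_j,\ \lambda+\xi_j+\eps\rho_{\lambda j}],\qquad
\tfrac12\rho_j\le\rho_{\lambda j}\le2\rho_j .
\end{equation}
We seek a solution of the form
\begin{equation}\label{ans}
u(x)=\begin{cases}S_1(\sigma(x)),&x\in\Omega,\\ S_0(\sigma(x)),&x\notin\Omega,\end{cases}
\end{equation}
where $u(x)$ and $\sigma(x)$ are regarded as functions of $t$. The unknowns are the
stress $\sigma$ and the widths $\rho_{\lambda j}$.

\section{Applications}
We now apply the TLM to Eq.~\eqref{ib}. The main result is the following.

\begin{Theorem}\label{T:main}
Eq.~\eqref{ib} has a breather with least period $T$ and energy $E$ if and only if
$T>2\pi$ and $E>0$. For each such pair there is a continuum of exponentially
localized breathers, no two of which are translates of each other.
\end{Theorem}

The existence part follows from a more precise statement.

\begin{Theorem}\label{T:str}
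Let $T>2\pi$. There are $\eps_0,C>0$, depending on $T$ but not on $\Lambda$, such
that for $0<\eps\le\eps_0$ there is a breather of the form \eqref{Om}--\eqref{ans}
with least period $T$ and energy $\eps e_*\,\#\Lambda$. It is analytic in $x$ away
from the ends of the layers. It satisfies $|u(x)-p|_2\le C\eps$ on $\Omega$, and
for $x\notin\Omega$,
\[
|u(x)|_2\le\begin{cases}C\eps\,e^{-d(x)},&T\notin2\pi\Z,\\
C\eps^{4/9}e^{-2d(x)/3},&T\in2\pi\Z.\end{cases}
\]
\end{Theorem}

We divide the proofs into three cases according to the period.

\medskip
\noindent\textbf{Case-1:} $T\le2\pi$.

We show that there is no breather, of any size. Let $u$ be one. For almost every
$x$, the function $r=u-\av u$ lies in $H^2(\R/T\Z)$. Write $r=f+h$, where $f$ is
the first harmonic, and put
\[
\alpha=\av{f^2},\qquad\beta=\av{h^2},\qquad V=\alpha+\beta,\qquad Q=\av{r_t^2}-V .
\]
Let $\hat r_n$ be the complex Fourier coefficients of $r$. Since $\omega\ge1$, we
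have $Q\ge\sum_{|n|\ge2}(n^2-1)|\hat r_n|^2$. Hence $\beta\le Q/3$. Since
$\sum_{|n|\ge2}(n^2-1)^{-1}=\frac32$, we also have $\sup|h|\le\sqrt{3Q/2}$.

Now $f=\sqrt{2\alpha}\cos(\omega t+\theta)$, so $\av{f^3}=0$ and
$f^2=\alpha+\alpha\cos(2\omega t+2\theta)$. Therefore
\begin{align*}
\av{r^3}&=3\av{f^2h}+3\av{fh^2}+\av{h^3}
\le3\alpha\sqrt{\beta/2}+3\sqrt{2\alpha}\,\beta+\beta\sqrt{3Q/2}\\
&\le\big(\alpha+2\sqrt{\alpha\beta}+\beta\big)\sqrt{3Q/2}
\le V\sqrt{6Q}\le Q+\tfrac32V^2 .
\end{align*}
By Lemma~\ref{L:id}, $\av u=-\av{u^2}\le-V$ and $\av\sigma=0$. Thus
\[
\av{\sigma u}=\av{\sigma r}=-Q+2\av uV+\av{r^3}\le-\tfrac12V^2 .
\]
Eq.~\eqref{neh} now gives $0\le\|v\|^2\le-\frac12\int V^2dx$. So $V=0$ and
$u_t\equiv0$, which is a contradiction.

\medskip
\noindent\textbf{Case-2:} $T>2\pi$ and $T\notin2\pi\Z$.

Constants below do not depend on $\eps$ or $\Lambda$, and $\eps$ is taken small
after they have been fixed. Put $\kappa=2/\sqrt3$. We shall use the following
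geometric series bound. If the points of a set $Z$ are at least $\gamma>0$ apart,
then
\begin{equation}\label{geo}
\sum_{z\in Z}e^{-\theta|x-z|}\le\frac{2}{1-e^{-\gamma}}\,e^{-\theta\dist(x,Z)}
\qquad(\theta\ge1).
\end{equation}

\emph{Step 1: the unknowns.} By Lemma~\ref{L:xi}, the linear map
$(c_j)\mapsto\sum c_j\Gamma(\xi_j)$ has a right inverse $W$. For
$b_\lambda\in\R^{2R+1}$ put $\rho_{\lambda j}=\rho_j+(Wb_\lambda)_j$, so that
$\sum_j\rho_{\lambda j}\Gamma(\xi_j)=\mathbf e+b_\lambda$. Choose $b_*>0$ so that
the inequalities in \eqref{Om} hold for $|b_\lambda|\le b_*$. The layers in
$I_\lambda$ then have total length between $\eps/2$ and $2\eps$.

Let $\mathcal K$ be the set of pairs
$(\sigma,b)\in C_b(\R;X_0)\times(\R^{2R+1})^\Lambda$ such that
\[
\sigma_0=0,\qquad|\sigma(x)|_0\le A\eps e^{-d(x)},\qquad|b_\lambda|\le b_* .
\]
The constant $A$ will be fixed in Step 2. The set $\mathcal K$ is closed and convex.
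For $(\sigma,b)\in\mathcal K$, define $u$ by \eqref{ans} and put $g=u^2$.
Lemma~\ref{L:S} gives $|u|_2\le C\eps e^{-d}$ off $\Omega$, and
\begin{equation}\label{key}
|u-p|_2+|\sigma|_0\le C\eps\ \text{ on }\Omega,\qquad
\int_{I_\lambda\setminus\Omega}e^{\kappa d}\big(|u|_2^2+|\sigma|_0^2\big)\,dx\le C\eps\eta,
\end{equation}
with $\eta=\eps$. Steps 2 and 3 use only \eqref{key} and the fact that $\eta\to0$
with $\eps$. For small $\eps$, \eqref{key} implies
\begin{equation}\label{mass}
\int_{I_\lambda}e^{d}|g|_2\,dx\le C_0\eps,\qquad C_0=2e^L(|p|_2+1)^2+1 .
\end{equation}
Note that $C_0$ does not depend on $A$.

\emph{Step 2: the new stress.} Put $\tilde\sigma_0=0$. For $n\omega>1$ put
\[
\tilde\sigma_n(x)=\frac{\kappa_n}2\int e^{-\kappa_n|x-y|}g_n(y)\,dy .
\]
On $I_\lambda$ we have $e^{-|x-y|}\le e^{-|x-\lambda|}e^{d(y)}$. Together with
\eqref{mass} and \eqref{geo}, this gives
\[
\sum_{n\omega>1}(1+n)^2\big(|\tilde\sigma_n|+|\tilde\sigma_n'|\big)(x)
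\le C_1C_0\,\eps e^{-d(x)},
\]
where $C_1$ does not depend on $A$.

For $1\le n\le R$ and $x\in I_\lambda$, put
\[
\psi^\pm_n(x)=\mp k_n\int_{\{y\in I_\lambda:\ \pm(y-x)>0\}}\sin k_n(x-y)\,g_n(y)\,dy .
\]
Both functions solve Eq.~\eqref{osc} on $I_\lambda$, and
\begin{equation}\label{diff}
\psi_n^-(x)-\psi_n^+(x)=k_n\int_{I_\lambda}\sin k_n(x-y)\,g_n(y)\,dy .
\end{equation}
Fix a smooth $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on
$[1,\infty)$. On $I_\lambda$ define
\[
\tilde\sigma_n=\big(1-\zeta(x-\lambda)\big)\psi_n^-+\zeta(x-\lambda)\psi_n^+ .
\]
This function and its derivative vanish at each finite end of $I_\lambda$, so
$\tilde\sigma_n\in C^1(\R)$. Its value and derivative at $x$ involve only points
$y\in I_\lambda$ with $d(y)\ge d(x)-2$. By \eqref{mass}, they obey the same kind of
bound as the other harmonics. We can therefore fix $A$, depending only on $T$, so
that
\begin{equation}\label{new}
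|\tilde\sigma(x)|_2+|\tilde\sigma_x(x)|_2\le A\eps e^{-d(x)} .
\end{equation}

\emph{Step 3: the new widths.} By \eqref{pn} and \eqref{P}, $P_n\ne0$ for
$1\le n\le R$. Let $\Phi_\lambda\in\R^{2R+1}$ have first component
$(\eps e_*)^{-1}\int_{I_\lambda}\mathcal E\,dx$, with $\mathcal E$ given by the
formula in Lemma~\ref{L:id}. Its other components, ordered as in $\Gamma$, are
\[
\frac1{\eps P_n}\int_{I_\lambda}g_n\cos k_n(x-\lambda)\,dx,\qquad
\frac1{\eps P_n}\int_{I_\lambda}g_n\sin k_n(x-\lambda)\,dx .
\]
On the $j$-th layer of $I_\lambda$,
\[
\mathcal E=e_*+O(\eps),\qquad g_n=P_n+O(\eps),\qquad
\Gamma(x-\lambda)=\Gamma(\xi_j)+O(\eps).
\]
Off the layers, $|\mathcal E|+|g_n|\le C(|u|_2^2+|\sigma|_0^2)$. So \eqref{key}
gives $\Phi_\lambda=\mathbf e+b_\lambda+O(\eps+\eta)$. Put
\[
\tilde b_\lambda=b_\lambda+\mathbf e-\Phi_\lambda=O(\eps+\eta).
\]
Then $|\tilde b_\lambda|\le b_*$ for small $\eps$.

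\emph{Step 4: the fixed point.} The map $(\sigma,b)\mapsto(\tilde\sigma,\tilde b)$
sends $\mathcal K$ into itself. Along a convergent sequence in $\mathcal K$, the
functions $u(x)$ converge in $X_2$ at every $x$ except possibly the ends of the
limiting layers. They are also dominated by a fixed exponentially decaying
function. By dominated convergence, the map is continuous. Its image is relatively
compact by \eqref{new} and the Arzel\`a--Ascoli theorem. Schauder's theorem gives
a fixed point.

At the fixed point $\Phi_\lambda=\mathbf e$, so the right side of \eqref{diff}
vanishes. Hence $\sigma_n=\psi_n^-=\psi_n^+$ on each $I_\lambda$. Since
$\sigma_n\in C^1(\R)$, it solves Eq.~\eqref{osc} on the whole line.
Eq.~\eqref{hyp} holds by construction. Thus $(u,\sigma)$ solves the system
\eqref{sys}.

The norms $|u(x)|_2$ and $|\sigma(x)|_2$ are bounded and decay exponentially. Since
$u_{tt}=\sigma-u-u^2$, the same is true of four time derivatives of $u$. So
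$u\in C^2(\R_t;L^2\cap L^\infty)$. On $\Omega$ we have $u_1=p_1+O(\eps)\ne0$, so
$u$ is a breather with least period $T$. By \eqref{en} and
$\Phi_\lambda=\mathbf e$, its energy is $\eps e_*\#\Lambda$. Between the ends of
the layers, $\sigma$ solves the analytic equation
$\sigma_{xx}=\partial_t^2S_i(\sigma)$ in $X_0$, so $\sigma$ and $u$ are analytic in
$x$ there. This proves Theorem~\ref{T:str} in Case-2.

\medskip
The leading profile is explicit. Take $\Lambda=\{0\}$. At the fixed point
$b=O(\eps)$, and $\sigma_n=\frac12(\psi_n^-+\psi_n^+)$ for $1\le n\le R$. Insert
\eqref{key} in the formulas of Step 2, and use Lemma~\ref{L:S}(b) and \eqref{P}.
Uniformly off $\Omega$, we get
\begin{equation}\label{prof}
\begin{split}
u(x,t)=-\frac\eps2\sum_{j=1}^J\rho_j\Big[&\sum_{n=1}^Rk_np_n\sin(k_n|x-\xi_j|)\cos n\omega t\\
&+\sum_{n>R}\kappa_np_ne^{-\kappa_n|x-\xi_j|}\cos n\omega t\Big]+O(\eps^2),
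\end{split}
\end{equation}
with $p_n$ given by \eqref{pn}. On $\Omega$, $u$ equals the elliptic function
\eqref{p} up to $O(\eps)$. The trigonometric part of \eqref{prof} vanishes outside
the convex hull of the $\xi_j$. For $2\pi<T<4\pi$ we have $R=1$, and three layers
suffice: take $\xi_j=0,\pm2\pi/(3k_1)$ and $\rho_j=\frac13$.

\medskip
\noindent\textbf{Case-3:} $T=2\pi N$ with $N\ge2$.

The $N$-th harmonic now lies at the edge of the band, and $\mathcal L$ is not
invertible. We use Lemma~\ref{L:S}(c) and control this harmonic by a barrier.

\emph{Step 1: the barrier.} Let $Z=\{\lambda+\xi_j\}$ and $D(x)=\dist(x,Z)$. Let
$\chi$ be the indicator function of $Z+[0,2\eps]$. This set contains $\Omega$ for
every admissible $b$. Put
\[
\ell=\eps^{1/3},\qquad G_\ell(x)=\frac{1}{2\ell}e^{-|x|/\ell},\qquad
\Theta=G_\ell*\big((|p|_0+2)\,\ell^2\chi+\eps^{11/6}e^{-2d}\big).
\]
Then
\begin{equation}\label{Th2}
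\Theta''\le\ell^{-2}\Theta-(|p|_0+2)\chi .
\end{equation}
We have $d\le D+L$, and $d$ is $1$-Lipschitz. Using \eqref{geo} with
$\theta=1/\ell$, we get
\begin{equation}\label{Th}
\tfrac12\eps^{11/6}e^{-2d}\le\Theta
\le C\eps^{4/3}e^{-D/\ell}+2\eps^{11/6}e^{-2d}\le C\eps^{4/3}e^{-2d}.
\end{equation}
On $I_\lambda$, $D$ is at least the distance to the set formed by the $J$ points
$\lambda+\xi_j$ and the ends of $I_\lambda$. So
$\int_{I_\lambda}e^{-D/(3\ell)}dx\le6(J+2)\ell$. Since $\kappa<\frac43$ and
$\kappa\le1/(3\ell)$, the middle bound in \eqref{Th} gives
\begin{equation}\label{Thint}
\int_{I_\lambda}e^{\kappa d}\,\Theta^{2/3}dx
\le C\eps^{8/9}\ell+C\eps^{11/9}\le C\eps^{11/9}.
\end{equation}

\emph{Step 2: the unknowns.} Write $\sigma=s+\sigma_N\cos t$ with $s_N=0$. By
\eqref{pn} and \eqref{P}, $P_{2N}=3p_{2N}>0$. Put
$c=\kappa P_{2N}e^{-\kappa L}/16$, and enlarge $A$ if necessary so that $A\ge c$.
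Now let $\mathcal K$ be defined by
\[
s_0=0,\quad|s|_0\le A\eps e^{-d},\quad s_{2N}\ge c\eps e^{-\kappa d},\quad
|\sigma_N|\le\Theta,\quad|b_\lambda|\le b_* .
\]
This set is nonempty, closed and convex. For small $\eps$, its elements satisfy
$|\sigma|_0\le C\eps e^{-d}$ and $s_{2N}\ge A_0|s|_0^2$. So Lemma~\ref{L:S}(c)
applies, and \eqref{ans} defines $u$. By \eqref{Th},
\begin{equation}\label{B0}
|B_0(s)|\le C\eps^2e^{-2d}\le\tfrac12\Theta .
\end{equation}
Off $\Omega$, the inequalities \eqref{az} therefore give
\begin{equation}\label{a}
|a|\le C\Theta^{1/3},\qquad
|u|_2\le C\big(\Theta^{1/3}+\eps e^{-d}\big)\le C\eps^{4/9}e^{-2d/3}.
\end{equation}
In view of \eqref{Thint}, the estimates \eqref{key} hold with $\eta=\eps^{2/9}$.

\emph{Step 3: the map.} Define $\tilde b$ and the harmonics $\tilde\sigma_n$ with
$n\ne N$ as in Case-2. Then $\tilde s$ satisfies \eqref{new}, and
$|\tilde b_\lambda|\le b_*$. We must check the lower bound for
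\[
\tilde s_{2N}(x)=\frac\kappa2\int e^{-\kappa|x-y|}g_{2N}(y)\,dy,
\]
where we used $\kappa_{2N}=\kappa$. On all layers, $g_{2N}\ge\frac12P_{2N}$. The
layers in the interval $I_\lambda$ containing $x$ have total length at least
$\eps/2$, and they lie within $d(x)+L$ of $x$. So $\Omega$ contributes at least
$2c\eps e^{-\kappa d(x)}$. By \eqref{key} and \eqref{geo}, the rest of the line
contributes $O(\eps^{11/9}e^{-\kappa d(x)})$. Hence
$\tilde s_{2N}\ge c\eps e^{-\kappa d}$.

For the remaining harmonic, put
\[
Y=G*(\sigma_N+u_N),\qquad
\tilde\sigma_N=\max\big(-\Theta,\ \min(\Theta,Y)\big).
\]
The resulting map sends $\mathcal K$ into itself. The functions $\tilde\sigma_N$
are uniformly Lipschitz and are bounded by $\Theta$. Continuity and compactness
follow as in Case-2, so there is a fixed point.

\emph{Step 4: the truncation is inactive.} We claim that, at the fixed point,
\begin{equation}\label{claim}
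u_N+\Theta''\le0\quad\text{almost everywhere on }\{\sigma_N=\Theta\}.
\end{equation}
On $\Omega$ we have $u_N\le|p|_0+1$ and $\ell^{-2}\Theta\le C\eps^{2/3}\le1$, so the
claim follows from \eqref{Th2}. Off $\Omega$ we have $u_N=a$, and
$z\ge\frac12\Theta$ by \eqref{B0}. Then \eqref{az} and \eqref{a} give $a<0$ and
$\frac12\Theta\le C|a|\eps^{8/9}$. Since $\ell^2=\eps^{2/3}$ is much larger than
$\eps^{8/9}$, we get $a\le-\ell^{-2}\Theta$. The claim again follows from
\eqref{Th2}.

The function $\phi=Y-\Theta$ lies in $W^{2,\infty}(\R)$ and tends to zero at
infinity. On the set $\{\phi>0\}$ we have $\sigma_N=\Theta$. There, by
\eqref{claim},
\[
\phi''=\phi-u_N-\Theta''\ge\phi>0 .
\]
So $\phi$ cannot have a positive maximum, and $Y\le\Theta$. The same argument with
the signs reversed gives $Y\ge-\Theta$. Therefore $\sigma_N=Y$, which means
$-\sigma_N''=u_N$. This is Eq.~\eqref{res}. The other harmonics, the regularity, the
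period and the energy are treated exactly as in Case-2, and \eqref{a} gives the
decay. Theorem~\ref{T:str} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{T:main}]
Necessity follows from Case-1 and \eqref{en}. Conversely, let $T>2\pi$ and $E>0$.
Choose an integer $n\ge2$ so large that $\eps=E/(ne_*)\le\eps_0$. Apply
Theorem~\ref{T:str} to any admissible set $\Lambda$ with $n$ points. The breather
jumps exactly at the ends of the layers, and the left ends determine $\Lambda$.
Varying one gap of $\Lambda$ therefore gives a continuum of breathers that are not
translates of each other.
\end{proof}

The last result shows that the jumps are not an artefact of the method. Its proof
uses a time-averaged form of the momentum identity behind \cite{MM}.

\begin{Proposition}\label{P:jump}
For each $T\notin2\pi\Z$ there is $E_0>0$ such that no breather of period $T$ and
energy less than $E_0$ is continuous on $\R^2$.
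\end{Proposition}

\begin{proof}
Let $u$ be a continuous breather with energy $E\le1$. By \eqref{en},
$\sup_t\int u^2dx\le CE$. Since $\sigma=G*(u+u^2)$, we get $\sup|\sigma|\le CE^{1/2}$.
The operator $\mathcal L^{-1}$ is bounded on $T$-periodic functions, both in the
maximum norm and in $L^2$. For every $x$,
\begin{equation}\label{inv}
u=\mathcal L^{-1}(\sigma-u^2).
\end{equation}
So the continuous function $\mu(x)=\max_t|u(x,t)|$ satisfies
$\mu\le C_2(E^{1/2}+\mu^2)$. Its infimum is zero, because
$\mu^2\le C\av{u^2+u_t^2}$ and the right side is integrable. If
$4C_2^2E^{1/2}<1$, then $\mu$ cannot take the value $\delta=2C_2E^{1/2}$. Hence
$|u|\le\delta$ everywhere.

For small $\delta$, the implicit function theorem applied to \eqref{inv} shows that
$u$ is $C^1$ in $x$, with values in $C^2(\R/T\Z)$. Put
\[
H(x)=\av{\tfrac12v^2+\tfrac12u_t^2-\tfrac12u^2-\tfrac13u^3+\sigma u}.
\]
By \eqref{sys}, $H'=\av{vv_x+\sigma_xu}=\av{(vu)_t}=0$. Since $H$ is integrable,
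$H=0$. Integrating in $x$ and using \eqref{neh}, we find
\[
6\|v\|^2=-\int\av{u^3}\,dx\le\delta\|u\|^2 .
\]
With $w$ as in the proof of Lemma~\ref{L:id}, we have
$\sigma=G*(w_x-\av{u^2}+u^2)$ and $\|G*w_x\|\le\|w\|\le\omega^{-1}\|v\|$. Hence
$\|\sigma\|\le C(\delta^{1/2}+\delta)\|u\|$. Eq.~\eqref{inv} now gives
$\|u\|\le C(\delta^{1/2}+\delta)\|u\|$. For small $E$ this forces $u=0$, a
contradiction.
\end{proof}

\section{Discussion and Remarks}
The waves of \cite{IBSB} can be compared with ours through the identity
\[
\sech^2z\pm i\sech z\tanh z=\tfrac12\sech^2\Big(\frac z2\mp\frac{i\pi}4\Big).
\]
It shows that all six sets of coefficients in \cite{IBSB} give functions of the
form $\alpha+\beta\sech^2(\mu(x-kt)+\theta)$ with complex constants. Coincidences
of this kind are well known \cite{Ku}. The waves of \cite{MPC,AT,BBA,HMYZ} also
depend on a single phase. A time-periodic travelling wave is either static or
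periodic in $x$, so it is never a breather. No method based on a travelling wave
transformation can therefore reach the solutions of Theorem~\ref{T:str}.

The closest rigorous result is \cite[Theorem~1.2]{MM}. It concerns Eq.~\eqref{ib}
with $u^2$ replaced by $|u|^{p-1}u$, $p>1$. It states that the local energy tends
to zero whenever $(u,v)$ stays bounded in $H^1\times H^2$. For the rod equation in
the class $L^2\cap L^\infty$, local decay fails even for small data. Indeed, take
$\Lambda=\{0\}$, then $T$ close to $2\pi$, and then $\eps$ small. By
Lemma~\ref{L:p} and Theorem~\ref{T:str}, the energy and the norms of $u$ and $u_t$
in $L^1\cap L^\infty$ are arbitrarily small for all time.

The TLM combines ideas that have appeared elsewhere. Continuing uncoupled
oscillators by the implicit function theorem is the idea of MacKay and Aubry
\cite{MA}. Their non-resonance condition keeps every harmonic out of the linear
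spectrum. Here the fundamental frequency always lies inside it, and Case-1 shows
that it must. Using different solution branches on different sets is known for
steady states of nonlocal bistable equations \cite{BC}. Trapping a wave by
destructive interference is the Fabry--Perot mechanism for bound states in the
continuum \cite{Sa}. In our setting the rod is homogeneous, and the resonators are
part of the solution.

In the variables of Eq.~\eqref{mee}, the threshold period is $2\pi\sqrt M/v_0$. It
is thus set by the transverse Poisson effect and the linear velocity alone. The
displacement, velocity and stress of our breathers are continuous, and only the
strain jumps. The layers are thin compared with $\sqrt M$, however, so the theorems
concern Eq.~\eqref{mee} and not three-dimensional elasticity. The breathers are
exact solutions, but they are obtained as fixed points, and only their leading
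terms are given in closed form. We have not studied their stability. For $T>2\pi$,
we also leave open whether continuous breathers exist outside the range of
Proposition~\ref{P:jump}.

\section{Conclusions}
We have determined the periods and energies of all breathers of the longitudinal
wave equation in a MEE circular rod. No breather has period at most
$2\pi\sqrt M/v_0$. Every larger period, including the resonant ones, occurs with
every positive energy. The breathers we construct are exponentially localized,
and their clusters of layers can be placed at any sufficiently separated points
of the rod. The equation therefore has a large family of exact localized waves
besides the travelling waves known so far.

\end{document}
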